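# Effective cones of powers of a very general abelian variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a very general principally polarized complex abelian variety of dimension $g$. We determine the pseudoeffective and nef cones of $A\times A$ in every codimension. More generally, we determine these cones on every power $A^m$ for cycles of dimension or codimension at most $g$. An effective class of codimension $k\le g$ is a positive combination of intersections of $k$ effective divisors. An effective class of dimension $k\le g$ is a positive combination of Pontryagin products of $k$ curves. As an application, we show that products of pseudoeffective divisors generate the pseudoeffective cone of $A\times A$ in codimension $k$ exactly when $k\le g$ or $k\ge 2g-2$. This completes a computation begun by Debarre, Ein, Lazarsfeld and Voisin and answers a question of Rempel.

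## 1 Introduction

The pseudoeffective cone $\mathrm{Psef}^k(X)$ of a smooth projective variety is the closed convex cone generated by the numerical classes of subvarieties of codimension $k$. For divisors and curves on an abelian variety it is described by linear algebra. In the intermediate codimensions it is known in few cases.

Debarre, Ein, Lazarsfeld and Voisin studied these cones in Ref. [1]. They computed them for powers of an elliptic curve with complex multiplication, and then considered the square of a very general principally polarized abelian variety $A$ of dimension $g$. Write $\mathrm S^k\mathrm{Psef}^1$ for the closed convex cone generated by products of $k$ pseudoeffective divisor classes. They proved that
$$\mathrm{Psef}^k(A\times A)=\mathrm S^k\mathrm{Psef}^1(A\times A)\qquad\text{for } k=2\text{ and }k=2g-2 .$$
Their upper bounds come from positivity of differential forms. For $k=2$, they use the cone $\mathrm{Semi}^k$ of classes whose associated Hermitian form is positive semi-definite.

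In Ref. [2], Rempel showed that $\mathrm S^k\mathrm{Psef}^1(A^m)\subsetneq\mathrm{Semi}^k(A^m)$ for $m\ge2$ and $3\le k\le g$. The pseudoeffective cone lies between these two cones. Whether it equals either of them was left open for $k\ge3$, $m\ge2$, and for $k\ge 2$, $m\ge3$ (see Question 1.5 of Ref. [2] and the discussion after Theorem 1.6 there).

To state our result, let $\theta$ be the polarization and let $\gamma=\theta^{g-1}/(g-1)!$ be the minimal curve class. For $x\in\mathbb Z^m$, define $p_x\colon A^m\to A$ and $i_x\colon A\to A^m$ by
$$p_x(a_1,\dots,a_m)=\sum_l x_la_l,\qquad i_x(a)=(x_1a,\dots,x_ma).$$
Put $\theta_x=p_x^*\theta$ and $\gamma_x=i_{x*}\gamma$. Both are quadratic in $x$, so they extend to $x\in\mathbb R^m$. We denote the Pontryagin product by $*$, and we use lower indices for cones indexed by dimension. The main result is the following, see Theorem 4.1.

**Theorem.** *Let $A$ be a very general principally polarized abelian variety of dimension $g$. Let $m\ge1$ and $0\le k\le g$.*

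1. *The class of every subvariety of codimension $k$ in $A^m$ is a non-negative rational combination of classes $\theta_{x_1}\cdots\theta_{x_k}$ with $x_i\in\mathbb Z^m$. In particular, $\mathrm{Psef}^k(A^m)=\mathrm S^k\mathrm{Psef}^1(A^m)$.*
2. *The class of every subvariety of dimension $k$ in $A^m$ is a non-negative rational combination of classes $\gamma_{x_1}*\cdots*\gamma_{x_k}$ with $x_i\in\mathbb Z^m$.*
3. *The extremal rays of $\mathrm{Psef}^k(A^m)$ and $\mathrm{Psef}_k(A^m)$ are exactly the rays spanned by these respective products, with $x_i\in\mathbb R^m\setminus\{0\}$.*

Every subvariety of $A\times A$ has dimension or codimension at most $g$. The theorem therefore gives all pseudoeffective cones of $A\times A$, and by duality all nef cones. Both kinds of generators are needed, because $\mathrm S^k\mathrm{Psef}^1(A\times A)$ is strictly smaller than $\mathrm{Psef}^k(A\times A)$ for $g<k<2g-2$ (Theorem 5.2). For $g\ge2$ and $m\ge3$, we do not determine the cones in the remaining range $g<k<(m-1)g$.

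The proof specializes $A$ to a product of $g$ elliptic curves with algebraically independent $j$-invariants. These curves are then degenerated one at a time, and a single Künneth component recovers the original class. The degeneration step is a tropical degree formula. Its closest predecessors are Gubler's description of canonical measures of subvarieties of abelian varieties [3, 4] and the push-forward formula of Sturmfels and Tevelev [5]. We prove the version we need directly with valuations, a viewpoint that goes back to Bieri and Groves [6].

Section 2 fixes notation and collects standard facts. Section 3 treats products of elliptic curves, and Section 4 deduces the main theorem. In Section 5 we describe the nef cones and compare the pseudoeffective cones with $\mathrm S^k\mathrm{Psef}^1$ and $\mathrm{Semi}^k$.

## 2 Preliminaries

### 2.1 Notation

Varieties are irreducible. A morphism between varieties of equal dimension has degree $0$ if it is not dominant.

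For a complex abelian variety $X$ of dimension $n$, let $N^k(X)\subset H^{2k}(X,\mathbb R)$ be the span of the algebraic classes. We regard $N_k(X)=N^{n-k}(X)$ as a subspace of $H_{2k}(X,\mathbb R)$. The pairing between $N^k(X)$ and $N_k(X)$ is perfect [7]. The cones $\mathrm{Nef}^k$ and $\mathrm{Nef}_k$ are dual to $\mathrm{Psef}_k$ and $\mathrm{Psef}^k$, respectively. Pontryagin products of effective classes are effective. So are their cup products, as one sees by taking general translates.

Let $(A,\theta)$ be principally polarized of dimension $g$. In a symplectic basis $a_i,b_i$ of $H^1(A,\mathbb Z)$, with dual basis $a_i^*,b_i^*$, we have
$$\theta_x=\sum_{i=1}^g(a_i\otimes x)\wedge(b_i\otimes x),\qquad \gamma_x=\sum_{i=1}^g(a_i^*\otimes x)\wedge(b_i^*\otimes x).\tag{1}$$
In particular, the relations among products of these classes depend only on $g$ and $m$.

Let $\mathcal S_k$ be the space of tensors in $(\mathrm{Sym}^2\mathbb R^m)^{\otimes k}$ that are invariant under permutation of the $k$ factors. Let $[x_1,\dots,x_k]\in\mathcal S_k$ be the average of $x_1^2\otimes\cdots\otimes x_k^2$ over these permutations. There are linear maps, defined over $\mathbb Q$,
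$$\Phi_A\colon\mathcal S_k\to N^k(A^m),\qquad [x_1,\dots,x_k]\mapsto\theta_{x_1}\cdots\theta_{x_k},$$
$$\Psi_A\colon\mathcal S_k\to N_k(A^m),\qquad [x_1,\dots,x_k]\mapsto\gamma_{x_1}*\cdots*\gamma_{x_k}.$$

For an elliptic curve $E$ and a saturated sublattice $\Lambda\subset\mathbb Z^m$, we write $E\otimes\Lambda$ for the corresponding abelian subvariety of $E^m$. Finally, $\mathbb T=\mathbb R/\mathbb Z$.

### 2.2 Algebraic classes and specialization

We use two known descriptions of Hodge rings.

**Theorem 2.1.**

1. *(Tankeev, Ribet; see [8] and [2, Section 2].) If $A$ is very general, then $N^\bullet(A^m)$ is the algebra of $\mathrm{Sp}_{2g}$-invariants in $H^\bullet(A^m,\mathbb R)$, and it is generated by the classes $\theta_x$.*
2. *(Imai [9].) If $E_1,\dots,E_r$ are pairwise non-isogenous elliptic curves without complex multiplication, then $N^\bullet(E_1^m\times\cdots\times E_r^m)$ is generated by the pull-backs $\theta_x^{(i)}$ of the classes $\theta_x$ on the factors $E_i^m$.*

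Thus $\Phi_A$ is surjective for very general $A$. So is $\Psi_A$. Indeed, the symplectic form induces an equivariant algebra isomorphism $(H^\bullet,\cup)\to(H_\bullet,*)$ sending $\theta_x$ to $\gamma_x$, and Poincaré duality is also equivariant.

The next lemma is the usual specialization argument, a version of which is also used in Ref. [1].

**Lemma 2.2.** *Let $A$ be very general and let $\tau\in\mathcal S_k$ be rational. If $\Phi_A(\tau)$ is the class of an effective $\mathbb Q$-cycle, then so is $\Phi_{A_0}(\tau)$, for every principally polarized $A_0$ of dimension $g$. The same holds for $\Psi$.*

*Proof.* Consider the universal family over the irreducible moduli space $S$ with symplectic level-$3$ structure. For an integer $n\geq1$, the classes $n\Phi(\tau)$ form a flat section of the cohomology of its $m$-th fibre power.

The relative Chow variety has countably many components. Each is proper over $S$, and the cycle class is flat along it. Hence the locus where $n\Phi(\tau)$ is the class of an effective cycle is a countable union of closed subvarieties of $S$.

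Choose $A$ outside all those subvarieties that differ from $S$, for all $m,k,n$ and all rational $\tau$. If one of the loci contains $A$, it is then all of $S$. The same argument applies to $\Psi$. ∎

### 2.3 Two facts about convex cones

**Lemma 2.3.** *Let $\alpha=\sum_n c_n\alpha_n$ be a convergent series in $\mathbb R^N$, with $c_n\ge0$ and $\alpha,\alpha_n\in\mathbb Q^N$. Then $\alpha$ is a finite non-negative rational combination of the $\alpha_n$.*

*Proof.* Discard the terms with $c_n=0$, and let $\mathcal C$ be the convex cone generated by the remaining $\alpha_n$. A partial sum whose terms span the linear hull of $\mathcal C$ lies in the relative interior of $\mathcal C$. The tail lies in $\overline{\mathcal C}$, so $\alpha\in\mathcal C$. By Carathéodory's theorem, $\alpha$ is a non-negative combination of linearly independent $\alpha_n$. The coefficients of such a combination are rational. ∎

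Let $\mathcal P_k\subset\mathcal S_k$ be the convex cone generated by all $[x_1,\dots,x_k]$. Let $\operatorname{tr}$ be the linear form on $\mathcal S_k$ with $\operatorname{tr}[x_1,\dots,x_k]=\prod_i|x_i|^2$. The extremal rays of $\mathcal P_k$ were found in Ref. [2]. We include a proof by a rank-one argument, which for $k=2$ also appears in Ref. [10, Section 3.2].

**Lemma 2.4.** *The cone $\mathcal P_k$ is closed, with compact base $\mathcal P_k\cap\{\operatorname{tr}=1\}$. If a non-zero $[x_1,\dots,x_k]$ is a positive combination of non-zero elements $[y_1,\dots,y_k]$, then in each of them the lines $\mathbb Ry_i$ are the lines $\mathbb Rx_i$, up to order. In particular, the extremal rays are exactly those spanned by the non-zero generators.*

*Proof.* The generators with $|x_i|=1$ form a compact subset of $\{\operatorname{tr}=1\}$, which gives the first assertion.

There is a linear map sending $[x_1,\dots,x_k]$ to $p\otimes p$, where $p=x_1\cdots x_k\in\mathrm{Sym}^k\mathbb R^m$. The tensor $p\otimes p$ is positive semi-definite of rank one. In any decomposition as in the statement, each $y_1\cdots y_k$ is therefore proportional to $p$. Unique factorization finishes the proof. ∎

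## 3 Products of elliptic curves

The aim of this section is the following theorem.

**Theorem 3.1.** *Let $E_1,\dots,E_r$ be complex elliptic curves whose $j$-invariants are algebraically independent over $\mathbb Q$. The class of every subvariety of $E_1^m\times\cdots\times E_r^m$ is a non-negative rational combination of classes of abelian subvarieties $(E_1\otimes\Lambda_1)\times\cdots\times(E_r\otimes\Lambda_r)$.*

We will remove one factor at a time, in the following setting. Let $F$ be a countable algebraically closed field of characteristic zero. Let $K$ be an algebraic closure of the rational function field $F(j)$, and let $E$ be an elliptic curve over $K$ with invariant $j$. An integer $a\times m$ matrix $M$ defines homomorphisms $E^m\to E^a$ and $\mathbb T^m\to\mathbb T^a$, both denoted by $M$.

**Proposition 3.2.** *Let $X$ be a projective variety over $F$, and let $Z\subset E^m\times X_K$ be a subvariety of dimension $d$. There are real numbers $c(\Lambda,Y)\ge0$, indexed by saturated sublattices $\Lambda\subset\mathbb Z^m$ and $F$-subvarieties $Y\subset X$ with $\operatorname{rk}\Lambda+\dim Y=d$, with the following property. For every integer $a\times m$ matrix $M$ and every $F$-morphism $f\colon X\to T$ to a projective variety of dimension $d-a$,*
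$$\deg\big((M\times f)|_Z\big)=\sum_{\operatorname{rk}\Lambda=a,\ \dim Y=d-a}c(\Lambda,Y)\,\det(M|_\Lambda)^2\,\deg(f|_Y).\tag{2}$$

The essential point is that the coefficients do not depend on $M$ or $f$. One factor $|\det(M|_\Lambda)|$ will come from a ramification index, and the other from the degree of a covering of real tori.

### 3.1 Valuations and tropicalization

Embed $K$ in the field of Puiseux series over $F$ in the variable $\varpi=1/j$. This gives a valuation $v_0$ on $K$ with value group $\mathbb Q$ and residue field $F$. A *valuation* on an extension of $K$ will always mean a real-valued valuation $v$ extending $v_0$. We write $\Gamma_v$ for its value group and $F_v$ for its residue field.

We use three classical results. For the first two see [11, Chapter VI], and for the third see [12].

**(V1) Abhyankar's inequality.** For a valuation $v$ on $L$,
$$\dim_{\mathbb Q}\big((\Gamma_v/\mathbb Q)\otimes\mathbb Q\big)+\operatorname{trdeg}_FF_v\le\operatorname{trdeg}_KL .$$

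**(V2) The fundamental equality.** Let $L/L_0$ be finite and let $w$ be a valuation on $L_0$. Since the residue characteristic is zero,
$$[L:L_0]=\sum_{v|w}[\Gamma_v:\Gamma_w]\,[F_v:F_w].$$

**(V3) Tate uniformization.** There is an element $q$ of the completion $\widehat K$, with $v_0(q)=1$, and there are group isomorphisms $E(\Omega)\cong\Omega^\times/q^{\mathbb Z}$ for all complete valued extensions $\Omega$ of $\widehat K$. They are compatible with isometric embeddings over $\widehat K$.

Given a valuation $v$ on $L$, apply (V3) to the completion of $L$ and take the value of a Tate parameter. This defines a homomorphism
$$\operatorname{trop}_v\colon E(L)\to\Gamma_v/\mathbb Z\subset\mathbb T,$$
which is compatible with extension of valued fields.

For $t\in\mathbb T^a$, put $\Gamma_t=\mathbb Q+\sum_i\mathbb Zt_i\subset\mathbb R$. We call $t$ *generic* if $1,t_1,\dots,t_a$ are linearly independent over $\mathbb Q$. Neither notion depends on the lifts of the $t_i$ to $\mathbb R$. Almost every $t$ is generic.

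**Lemma 3.3.** *Let $T$ be an $F$-variety, let $L_0=K(E^a\times T_K)$, and let $Q\in E(L_0)^a$ be the tautological point. For generic $t\in\mathbb T^a$, there is exactly one valuation $w_t$ on $L_0$ that is trivial on $F(T)$ and satisfies $\operatorname{trop}_{w_t}(Q)=t$. Its value group is $\Gamma_t$ and its residue field is $F(T)$.*

*Proof.* Lift $t$ to $\mathbb R^a$ and put $R=(K\otimes_FF(T))[z_1^{\pm1},\dots,z_a^{\pm1}]$. Every finite-dimensional $F$-subspace of $K$ has a basis with pairwise distinct values. Since $t$ is generic, every non-zero element of $R$ can therefore be written as
$$\sum_s c_sh_sz^{n_s},\qquad c_s\in K^\times,\quad h_s\in F(T)^\times,$$
with the numbers $v_0(c_s)+\langle n_s,t\rangle$ pairwise distinct.

Suppose that a valued extension of $K$ contains $F(T)$ as a trivially valued $F$-subfield, and contains elements $\zeta_i$ of value $t_i$. Then $z_i\mapsto\zeta_i$ embeds $R$ in this field, and the value of the displayed element is the least of those numbers. Such a field exists: take Hahn series in $\varpi$ over $F(T)$, with $\zeta_i=\varpi^{t_i}$. Let $\Omega_t$ be the completion of $\operatorname{Frac}R$ for the resulting valuation. Comparing leading terms shows that its value group is $\Gamma_t$ and its residue field is $F(T)$.

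The Tate parameters $z_i$ and the generic point of $T$ define an $\Omega_t$-point of $E^a\times T_K$. Let $L'\subset\Omega_t$ be its field of definition over $K$. By (V3), the closure of $L'$ contains the $z_i$, so $L'$ is dense in $\Omega_t$. By (V1), its transcendence degree is at least $a+\dim T$. The point is therefore generic, and $L'$ is identified with $L_0$. This proves existence, with the stated value group and residue field.

Let $w$ be any valuation as in the statement. In the completion of $(L_0,w)$, choose Tate parameters $\zeta_i$ for $Q_i$ of value $t_i$. They define an isometric embedding of $\Omega_t$ in this completion. It sends the point constructed above to the tautological point, so it is the identity on $L_0$. Hence $w=w_t$. ∎

### 3.2 The coefficients

Let $Z$ be as in Proposition 3.2. Its function field $L=K(Z)$ is countable. Write $(P,\xi)\in E(L)^m\times X(L)$ for the generic point of $Z$, and let $\mathcal V$ be the set of valuations on $L$. It is closed in $\mathbb R^{L^\times}$, and hence is a Polish space.

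To $v\in\mathcal V$ we attach three objects. The first is
$$u(v)=\operatorname{trop}_v(P)\in\mathbb T^m.$$
Next, $v$ is trivial on $F$ and $X$ is proper over $F$, so $\xi$ extends to the valuation ring of $v$. Let $Y_v\subset X$ be the closure of the image of the closed point. We have $\Gamma_{u(v)}\subset\Gamma_v$ and $F(Y_v)\subset F_v$, so we can put
$$n(v)=[\Gamma_v:\Gamma_{u(v)}]\,[F_v:F(Y_v)]\in\mathbb N\cup\{\infty\}.$$

For $u\in\mathbb T^m$, the vectors $x\in\mathbb Z^m$ with $\langle x,u\rangle\in\mathbb Q/\mathbb Z$ form a saturated sublattice. Let $\Lambda_u\subset\mathbb Z^m$ be its orthogonal lattice. The map $x\mapsto\langle x,u\rangle$ induces an isomorphism
$$\operatorname{Hom}(\Lambda_u,\mathbb Z)=\mathbb Z^m/\Lambda_u^\perp\ \cong\ \Gamma_u/\mathbb Q.\tag{3}$$
If $\Lambda_u=\Lambda$, then $u$ lies in
$$G_\Lambda=(\Lambda_{\mathbb R}+\mathbb Q^m)/\mathbb Z^m.$$
This set is a countable disjoint union of cosets of the torus $\Lambda_{\mathbb R}/\Lambda$. Let $\mu_\Lambda$ be the measure that restricts to the Haar probability measure on each coset.

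For $u\in G_\Lambda$, define
$$N_{\Lambda,Y}(u)=\sum_{v:\ u(v)=u,\ Y_v=Y}n(v)\quad\text{if }\Lambda_u=\Lambda,$$
and put $N_{\Lambda,Y}(u)=0$ otherwise.

**Lemma 3.4.** *The function $N_{\Lambda,Y}$ is Lebesgue measurable on each coset in $G_\Lambda$.*

*Proof.* We first show that $v\mapsto u(v)$ is continuous. The first coordinate on the Tate curve is
$$\mathsf x(z)=\sum_{n\in\mathbb Z}\frac{q^nz}{(1-q^nz)^2}-2\sum_{n\ge1}\frac{nq^n}{1-q^n}.$$
It follows that, for a point $Q\ne0$ and $0<r<1/2$, the distance from $\operatorname{trop}_v(Q)$ to $0$ is less than $r$ if and only if $v(\mathsf x(Q))<r$.

Write $\mathsf x=\alpha(x+\beta)$, where $x$ is a Weierstrass coordinate over $K$ and $\alpha,\beta\in\widehat K$. The condition $v(\mathsf x(Q))<r$ does not change if we replace $\alpha$ and $\beta$ by sufficiently close elements of $K$. For fixed $Q\in E(L)$, it is therefore open in $v$. The torsion points of $E$ are defined over $K$, and their tropicalizations fill $\mathbb Q/\mathbb Z$. Applying the condition to the translates of each $P_i$ by torsion points proves continuity.

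Next, choose an affine open set $\operatorname{Spec}B\subset X$ meeting $Y$, and let $\mathfrak p\subset B$ be the ideal of $Y$. If $\xi$ does not lie in this open set, then no $v$ has $Y_v=Y$. Otherwise, $Y_v=Y$ means that $v(\xi^*h)\ge0$ for all $h\in B$, with strict inequality exactly for $h\in\mathfrak p$. This defines a Borel subset of $\mathcal V$. On this subset:

- $[\Gamma_v:\Gamma_{u(v)}]\ge r$ means that there are $\ell_1,\dots,\ell_r\in L^\times$ whose values are distinct modulo $\Gamma_{u(v)}$.
- $[F_v:F(Y)]\ge r$ means that there are $\ell_1,\dots,\ell_r\in L^\times$ of value zero such that $v(\sum_i\ell_i\,\xi^*h_i)=0$ whenever the $h_i\in B$ are not all in $\mathfrak p$.

All quantifiers range over countable sets, so $n(v)$ is Borel. The condition $\Lambda_u=\Lambda$ is Borel as well.

For an integer $r\ge1$, we have $N_{\Lambda,Y}(u)\ge r$ if and only if $\Lambda_u=\Lambda$ and there are distinct $v_1,\dots,v_s$ with $u(v_i)=u$, $Y_{v_i}=Y$ and $\sum_i n(v_i)\ge r$. The set of such $u$ is a countable union of projections of Borel subsets of the spaces $\mathcal V^s\times\mathbb T^m$. It is therefore analytic, and analytic sets are universally measurable [13, Theorem 21.10]. ∎

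We can now define
$$c(\Lambda,Y)=\int_{G_\Lambda}N_{\Lambda,Y}\,d\mu_\Lambda\in[0,\infty].$$
There are countably many pairs $(\Lambda,Y)$. Below we use the convention $0\cdot\infty=0$.

### 3.3 The degree formula

**Lemma 3.5.** *Let $M$ and $f$ be as in Proposition 3.2, and let $t\in\mathbb T^a$ be generic. Then*
$$\deg\big((M\times f)|_Z\big)=\sum_{\operatorname{rk}\Lambda=a,\ \dim Y=d-a}|\det(M|_\Lambda)|\,\deg(f|_Y)\sum_{u\in G_\Lambda,\ Mu=t}N_{\Lambda,Y}(u).$$

*Proof.* Let $\mathcal V_t$ be the set of $v\in\mathcal V$ with $Mu(v)=t$ and $f(Y_v)=T$. Only these valuations can contribute to the right-hand side.

Suppose that $v\in\mathcal V_t$. Then $F(T)$ is a trivially valued subfield of $L$, and $\operatorname{trop}_v(MP)=t$. Restrict $v$ to the function field of $(M\times f)(Z)$. The value group of this restriction contains $\Gamma_t$, and its residue field contains $F(T)$. By (V1), the image $(M\times f)(Z)$ has dimension at least $d$. Consequently, if $(M\times f)|_Z$ is not dominant, then $\mathcal V_t$ is empty and both sides vanish.

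Assume now that the map is dominant, so that $L$ is finite over $L_0=K(E^a\times T_K)$. By Lemma 3.3, $\mathcal V_t$ is exactly the set of extensions of $w_t$ to $L$. For such an extension $v$, with $u=u(v)$, we have chains
$$\Gamma_t\subset\Gamma_u\subset\Gamma_v,\qquad F(T)\subset F(Y_v)\subset F_v$$
of finite index and finite degree, respectively. Hence $\operatorname{rk}\Lambda_u=a$ and $\dim Y_v=d-a$.

Under (3), the subgroup $\Gamma_t/\mathbb Q$ is generated by the restrictions of the rows of $M$ to $\Lambda_u$. Its index is therefore $|\det(M|_{\Lambda_u})|$. This gives
$$[\Gamma_v:\Gamma_t]\,[F_v:F(T)]=n(v)\,|\det(M|_{\Lambda_u})|\,\deg(f|_{Y_v}).$$
Summing over $v\in\mathcal V_t$ and applying (V2) proves the lemma. ∎

*Proof of Proposition 3.2.* Suppose that $\delta=|\det(M|_\Lambda)|$ is non-zero. Then $M$ maps each coset in $G_\Lambda$ onto $\mathbb T^a$ as a covering of degree $\delta$. Therefore
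$$\int_{\mathbb T^a}\ \sum_{u\in G_\Lambda,\ Mu=t}N_{\Lambda,Y}(u)\,dt=\delta\,c(\Lambda,Y).$$
Integrating Lemma 3.5 over $t$ and using Tonelli's theorem gives (2).

The left-hand side of (2) is always finite. An infinite coefficient would thus be multiplied by zero in every instance of (2), and we may replace it by zero. ∎

*Proof of Theorem 3.1.* We use induction on $r$, the case $r=0$ being trivial. Put $E=E_1$ and $X=E_2^m\times\cdots\times E_r^m$, and let $Z\subset E^m\times X$ be a subvariety of dimension $d$.

Choose a finitely generated field of definition for these varieties. Extend $j(E_1),\dots,j(E_r)$ to a transcendence basis of this field over $\mathbb Q$. Let $F\subset\mathbb C$ be the algebraic closure of the field generated by all basis elements other than $j(E_1)$. Then $X$ is defined over $F$, and $Z$ is defined over $K=\overline{F(j(E_1))}$. Proposition 3.2 applies.

By Theorem 2.1(2), the space $N^d(E^m\times X)$ is spanned by monomials in the classes $\theta^{(i)}_x$ with $x\in\mathbb Z^m$. Each monomial is the pull-back of the class of a point under a map $M\times f$, where $f$ is an $F$-homomorphism to a product of elliptic curves. Its pairing with $[Z]$ is the left-hand side of (2).

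The pairing of the same monomial with a $d$-dimensional class $[(E\otimes\Lambda)\times Y]$ is $\det(M|_\Lambda)^2\deg(f|_Y)$ if $\operatorname{rk}\Lambda=a$. It is zero otherwise, because the restriction of $M\times f$ is then not dominant. Since the pairing is perfect, we obtain a convergent expansion
$$[Z]=\sum_{\Lambda,Y}c(\Lambda,Y)\,[(E\otimes\Lambda)\times Y].$$
Lemma 2.3 replaces it by a finite sum with non-negative rational coefficients. We conclude by applying the induction hypothesis to each $Y$. ∎

## 4 Classification of the extremal classes

We now prove the main theorem in the following form.

**Theorem 4.1.** *Let $A$ be very general of dimension $g$, and let $0\le k\le g$. The maps $\Phi_A$ and $\Psi_A$ are isomorphisms, and*
$$\mathrm{Psef}^k(A^m)=\Phi_A(\mathcal P_k),\qquad \mathrm{Psef}_k(A^m)=\Psi_A(\mathcal P_k).$$
*Under either isomorphism, the class of a subvariety corresponds to a non-negative rational combination of elements $[x_1,\dots,x_k]$ with $x_i\in\mathbb Z^m$.*

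Together with Lemma 2.4, this gives all three assertions in the introduction.

Fix $A_0=E_1\times\cdots\times E_g$ with the product polarization, where the $j(E_i)$ are algebraically independent. On $A_0^m=E_1^m\times\cdots\times E_g^m$, equation (1) reads
$$\theta_x=\sum_i\theta^{(i)}_x,\qquad \gamma_x=\sum_i\gamma^{(i)}_x,$$
where $\gamma_x^{(i)}$ is pushed forward from $E_i^m$.

Let $\pi$ be the projection of $H^{2k}(A_0^m,\mathbb R)$ onto the Künneth component that has degree $2$ on the first $k$ factors and degree $0$ on the others. Let $\pi'$ be the corresponding projection in homology. This is where we use $k\le g$. Define linear maps on $(\mathrm{Sym}^2\mathbb R^m)^{\otimes k}$ by
$$\iota(x_1^2\otimes\cdots\otimes x_k^2)=\theta^{(1)}_{x_1}\cdots\theta^{(k)}_{x_k},\qquad \iota'(x_1^2\otimes\cdots\otimes x_k^2)=\gamma^{(1)}_{x_1}*\cdots*\gamma^{(k)}_{x_k}.$$

**Lemma 4.2.** *The maps $\iota$ and $\iota'$ are injective. For $\tau\in\mathcal S_k$,*
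$$\pi\Phi_{A_0}(\tau)=k!\,\iota(\tau),\qquad \pi'\Psi_{A_0}(\tau)=k!\,\iota'(\tau).$$

*Proof.* The map $x^2\mapsto(a_i\otimes x)\wedge(b_i\otimes x)$ is injective on $\mathrm{Sym}^2\mathbb R^m$, and $\iota$ is a tensor product of such maps. Expanding the product gives
$$\pi(\theta_{x_1}\cdots\theta_{x_k})=\sum_{\sigma\in S_k}\theta^{(1)}_{x_{\sigma(1)}}\cdots\theta^{(k)}_{x_{\sigma(k)}},$$
which is the first identity on generators. The argument in homology is the same. ∎

*Proof of Theorem 4.1.* By Lemma 4.2, the maps $\Phi_{A_0}$ and $\Psi_{A_0}$ are injective. By (1), so are $\Phi_A$ and $\Psi_A$. Their surjectivity was noted after Theorem 2.1.

Let $Z\subset A^m$ be a subvariety of codimension $k$, and write $[Z]=\Phi_A(\tau)$. The tensor $\tau$ is rational. By Lemma 2.2 and Theorem 3.1, the class $\Phi_{A_0}(\tau)$ is a non-negative rational combination of classes
$$[(E_1\otimes\Lambda_1)\times\cdots\times(E_g\otimes\Lambda_g)].$$
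The projection $\pi$ annihilates such a class unless $\Lambda_i$ has corank one for $i\le k$ and $\Lambda_i=\mathbb Z^m$ for $i>k$. In that case, choose for $i\le k$ a primitive normal vector $x_i$ to $\Lambda_i$. Then $E_i\otimes\Lambda_i=p_{x_i}^{-1}(0)$, so the class equals $\iota(x_1^2\otimes\cdots\otimes x_k^2)$.

By Lemma 4.2, $\tau$ is therefore a non-negative rational combination of tensors $x_1^2\otimes\cdots\otimes x_k^2$ with $x_i\in\mathbb Z^m$. Symmetrizing gives the required expression.

If $Z$ has dimension $k$, write $[Z]=\Psi_A(\tau)$ and use $\pi'$ instead. The surviving terms have $\Lambda_i=\mathbb Zx_i$ for $i\le k$ and $\Lambda_i=0$ for $i>k$. Their classes are $\iota'(x_1^2\otimes\cdots\otimes x_k^2)$, and we conclude in the same way.

Since $\mathcal P_k$ is closed, both pseudoeffective cones are contained in the respective images of $\mathcal P_k$. Conversely, the generators with rational $x_i$ map to classes of effective $\mathbb Q$-cycles, and all other generators are limits of these. ∎

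**Remark 4.3.** The proof also applies to the Jacobian of a very general curve of genus $g$. Its Hodge group is $\mathrm{Sp}_{2g}$, so Theorem 2.1(1) holds for it. The closure of the Jacobian locus contains $A_0$, so the specialization can be carried out over that closure.

## 5 Nef cones and applications

Throughout this section, $A$ is very general of dimension $g$.

### 5.1 The nef cones

The dual of $\mathcal S_k$ is the space $\mathcal Q_k$ of polynomials in $k$ vector variables $x_i\in\mathbb R^m$ that are homogeneous quadratic in each variable and invariant under permutation of the variables. Dualizing Theorem 4.1 gives the following.

**Corollary 5.1.** *Let $k\le g$. The maps*
$$\alpha\mapsto\alpha\cdot(\gamma_{x_1}*\cdots*\gamma_{x_k}),\qquad \beta\mapsto\theta_{x_1}\cdots\theta_{x_k}\cdot\beta$$
*are isomorphisms from $N^k(A^m)$ and $N_k(A^m)$ onto $\mathcal Q_k$. They identify $\mathrm{Nef}^k(A^m)$ and $\mathrm{Nef}_k(A^m)$ with the cone of non-negative polynomials in $\mathcal Q_k$. For $m=2$, this describes the nef cone in every codimension.*

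### 5.2 Complete intersections versus Pontryagin products

In codimension at most $g$, products of divisors generate the pseudoeffective cone. We now determine when they do so in dimension at most $g$.

**Theorem 5.2.** *Let $m\ge2$ and $0\le d\le g$. Then*
$$\mathrm{Psef}_d(A^m)=\mathrm S^{mg-d}\,\mathrm{Psef}^1(A^m)$$
*if and only if $d\le m$ or $(m,d)=(2,g)$. In particular, $\mathrm{Psef}^k(A\times A)=\mathrm S^k\mathrm{Psef}^1(A\times A)$ if and only if $k\le g$ or $k\ge2g-2$.*

We first decompose a product of divisors into extremal classes. Put $k=mg-d$ and let $x_1,\dots,x_k\in\mathbb R^m$. For a set $I$ of $m-1$ indices, let $x_I\in\mathbb R^m$ be the cross product of the corresponding vectors. For a set of $m$ indices, let $x_I\in\mathbb R$ be their determinant. Signs will not matter.

By a *partition* we mean an ordered partition $\mathcal I=(I_1,\dots,I_g)$ of $\{1,\dots,k\}$ with $|I_i|=m-1$ for $i\le d$ and $|I_i|=m$ for $i>d$.

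**Lemma 5.3.** *We have*
$$\theta_{x_1}\cdots\theta_{x_k}=\frac1{d!}\sum_{\mathcal I}\Big(\prod_{i>d}x_{I_i}^2\Big)\,\gamma_{x_{I_1}}*\cdots*\gamma_{x_{I_d}}.$$

*Proof.* Write the left-hand side as $\Psi_A(\tau)$ with $\tau\in\mathcal S_d$. By (1), the same relation holds on $A_0^m$. On $E_i^m$, the product $\prod_{l\in I}\theta^{(i)}_{x_l}$ equals $\gamma^{(i)}_{x_I}$ if $|I|=m-1$. It equals $x_I^2$ times the class of a point if $|I|=m$. Expanding the product and applying Lemma 4.2 in dimension $d$ gives
$$d!\,\tau=\sum_{\mathcal I}\Big(\prod_{i>d}x_{I_i}^2\Big)\,x_{I_1}^2\otimes\cdots\otimes x_{I_d}^2 .$$
Now apply $\Psi_A$. ∎

*Proof of Theorem 5.2.* The case $(m,d)=(2,g)$ is part of Theorem 4.1.

Let $d\le m$. Take a basis $y_1,\dots,y_m$ of $\mathbb R^m$ with dual basis $x_1,\dots,x_m$. By (1), the class $\gamma_{y_1}*\cdots*\gamma_{y_d}$ is a positive multiple of
$$\theta_{x_1}^{g-1}\cdots\theta_{x_d}^{g-1}\,\theta_{x_{d+1}}^g\cdots\theta_{x_m}^g.$$
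Linearly independent $d$-tuples are dense, so the two cones agree.

Now let $d>m$ and $(m,d)\ne(2,g)$. Choose unit vectors $y_1,\dots,y_d$, any $m$ of which are independent. Put $H_i=y_i^\perp$ and $\beta=\gamma_{y_1}*\cdots*\gamma_{y_d}$. We suppose that $\beta\in\mathrm S^k\mathrm{Psef}^1(A^m)$ and derive a contradiction.

Normalize the non-zero products $\theta_{x_1}\cdots\theta_{x_k}$ by requiring $\operatorname{tr}\circ\Psi_A^{-1}=1$. Their closure is compact, and its convex hull is a base of $\mathrm S^k\mathrm{Psef}^1(A^m)$. Since $\beta$ is extremal in $\mathrm{Psef}_d(A^m)$, it is the limit of a sequence of such normalized products. We take the $x_l$ to be unit vectors and suppress the sequence index.

In Lemma 5.3, the partition $\mathcal I$ contributes to the trace in proportion to its weight
$$w(\mathcal I)=\prod_{i=1}^g|x_{I_i}|^2 .$$
After passing to a subsequence, we may assume that

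- each $x_l$ converges to a unit vector $\bar x_l$;
- for each index set $I$, the span of the $x_l$ with $l\in I$ has constant dimension and converges to a subspace $U_I$;
- each ratio $w(\mathcal I)/\sum_{\mathcal J}w(\mathcal J)$ converges.

Call $\mathcal I$ *dominant* if the last limit is positive. Pass to the limit in Lemma 5.3 and apply Lemma 2.4. This shows that, for every dominant partition, the hyperplanes $U_{I_1},\dots,U_{I_d}$ are $H_1,\dots,H_d$ in some order.

Fix a dominant partition, ordered so that $U_{I_i}=H_i$ for $i\le d$. Choose $s\in I_g$ and a unit vector $e$ lying in none of the $H_i$. We use the exchange identity
$$\det(b_1,\dots,b_m)\det(c_1,\dots,c_m)=\sum_{l=1}^m\det(c_l,b_2,\dots,b_m)\det(c_1,\dots,c_{l-1},b_1,c_{l+1},\dots,c_m),\tag{4}$$
always with $b_1=x_s$. We write $I-s$ and $I+s$ for removing and adding an index.

*Case 1: $d<g$.* For $i\le d$, apply (4) to the vectors indexed by $I_g$ and to the vectors indexed by $I_i$ together with $e$. Since $e\notin H_i$, the absolute value of the left-hand side is eventually at least a fixed positive multiple of $|x_{I_g}||x_{I_i}|$. The terms on the right are bounded by
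$$|x_{I_g-s+l}|\,|x_{I_i-l+s}|\quad(l\in I_i)\qquad\text{and}\qquad |x_{I_g-s}|\,|x_{I_i+s}| .$$
Hence we obtain another dominant partition by replacing $(I_i,I_g)$ either with $(I_i-l+s,\ I_g-s+l)$ for some $l$, or with $(I_g-s,\ I_i+s)$.

The other $d-1$ limiting hyperplanes are unchanged, so the new one is again $H_i$. Thus $\bar x_s\in H_i$ or $U_{I_g-s}=H_i$. The first alternative holds for at most $m-1$ indices $i$, and the second for at most one. This gives $d\le m$, a contradiction.

*Case 2: $d=g$ and $m\ge3$.* For $i<g$, apply (4) to the vectors indexed by $I_g$ and by $I_i$, with $e$ appended to both lists. The term that exchanges $x_s$ with $e$ vanishes. As before, replacing $(I_i,I_g)$ with $(I_i-l+s,\ I_g-s+l)$ gives a dominant partition for some $l\in I_i$.

One of the two new limiting hyperplanes is $H_i$. Therefore $H_i$ contains $\bar x_s$ or the codimension-two subspace $U_{I_g-s}$. Both lie in $H_g$. By general position, the vector lies in at most $m-2$ of the other hyperplanes. Since $m\ge3$, the subspace lies in at most one other hyperplane. Hence $d-1\le m-1$, again a contradiction.

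The assertion about $A\times A$ follows by combining the case $m=2$ with Theorem 4.1. ∎

On $A\times A$, the first strict inclusion occurs for $g=4$ in codimension $5$. There the effective class $\gamma_{(1,0)}*\gamma_{(0,1)}*\gamma_{(1,1)}$ is not a limit of positive combinations of complete intersections.

### 5.3 Pseudoeffective versus semipositive classes

Finally, we settle the other half of Rempel's question in codimension at most $g$.

**Corollary 5.4.** *Let $m\ge2$ and $2\le k\le g$. Then $\mathrm{Psef}^k(A^m)=\mathrm{Semi}^k(A^m)$ if and only if $k=m=2$.*

*Proof.* Equality for $k=m=2$ is Corollary C of Ref. [1]. For $k\ge3$, Theorem 1.6 of Ref. [2] states that $\mathrm S^k\mathrm{Psef}^1(A^m)\subsetneq\mathrm{Semi}^k(A^m)$, and Theorem 4.1 gives the claim.

Let $k=2$, and let $U$ be the tangent space of $A$ at the origin. Regard $\tau\in\mathcal S_2$ as a symmetric bilinear form on $\mathbb R^m\otimes\mathbb R^m$ by
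$$[x,y]\mapsto\tfrac12\big((x\otimes y)^{\otimes2}+(y\otimes x)^{\otimes2}\big).$$
Up to a positive constant, the Hermitian form of $\Phi_A(\tau)$ on
$$\Lambda^2(U\otimes\mathbb C^m)=(\mathrm{Sym}^2U\otimes\Lambda^2\mathbb C^m)\oplus(\Lambda^2U\otimes\mathrm{Sym}^2\mathbb C^m)$$
is the tensor product of $\tau$ with the positive definite form induced by $\theta$. Since $g\ge2$, it is positive semi-definite exactly when $\tau$ is.

For $m=3$, the extremal rays of this cone of positive semi-definite tensors are classified in Theorem 4.1 of Ref. [10]. Besides the rays spanned by the $[x,y]$, which have rank at most two, there is a non-empty family of rank four. An extremal element of rank four cannot lie in $\mathcal P_2$, so by Theorem 4.1 its class is not pseudoeffective. For $m>3$, the same tensor works, because the coordinate projection $\mathbb R^m\to\mathbb R^3$ maps $\mathcal P_2$ to $\mathcal P_2$. ∎

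## References

[1] O. Debarre, L. Ein, R. Lazarsfeld and C. Voisin, *Pseudoeffective and nef classes on abelian varieties*, Compositio Math. **147** (2011) 1793–1818.

[2] M. Rempel, *Cycles positifs dans les variétés abéliennes*, arXiv:1109.2483.

[3] W. Gubler, *Tropical varieties for non-archimedean analytic spaces*, Invent. Math. **169** (2007) 321–376.

[4] W. Gubler, *Non-archimedean canonical measures on abelian varieties*, Compositio Math. **146** (2010) 683–730.

[5] B. Sturmfels and J. Tevelev, *Elimination theory for tropical varieties*, Math. Res. Lett. **15** (2008) 543–562.

[6] R. Bieri and J. R. J. Groves, *The geometry of the set of characters induced by valuations*, J. Reine Angew. Math. **347** (1984) 168–195.

[7] D. Lieberman, *Numerical and homological equivalence of algebraic cycles on Hodge manifolds*, Amer. J. Math. **90** (1968) 366–374.

[8] K. Ribet, *Hodge classes on certain types of abelian varieties*, Amer. J. Math. **105** (1983) 523–538.

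[9] H. Imai, *On the Hodge groups of some abelian varieties*, Kodai Math. Sem. Rep. **27** (1976) 367–372.

[10] Q. Bonnefoy, V. Cortés, E. Gendy, C. Grojean, K. Ritter von Merkl and P. N. Pilatus, *Geometry of effective field theory positivity cones*, arXiv:2508.18165.

[11] O. Zariski and P. Samuel, *Commutative Algebra, Vol. II*, Van Nostrand (1960).

[12] J. Tate, *A review of non-Archimedean elliptic functions*, in *Elliptic Curves, Modular Forms, & Fermat's Last Theorem*, International Press (1995) 162–184.

[13] A. Kechris, *Classical Descriptive Set Theory*, Springer (1995).
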